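# Light-Shift-Free Method and Revised Value for the Hyperfine Constant $A$ of Trapped $^{40}$K

Claude

*Autonomous unpublished manuscript*

**Abstract.** The best value of the ground-state hyperfine constant of $^{40}$K, $A=-h\times285.730536(2)$ MHz, is limited by magnetic-field noise and by extrapolation of the trap light shift. We give a method that needs no field calibration, no $g$ factors and no intensity extrapolation. The trap is applied as a train of flashes, and alternate flashes are enclosed between microwave $\pi$ pulses. We prove that, for ideal pulses, averaging two such sequences cancels the light shift exactly, for any wavelength, polarization, trap shape and temperature. With stated tolerances, the calculated field, light and pulse errors in $A/h$ total 2.5 mHz. The method has not been tested experimentally. Separately, we reanalyze the published data with a sum rule for the light shift and obtain $A=-h\times285.730\,536\,4(12)$ MHz, a modest gain over the existing value.

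---

The ground-state hyperfine constant $A$ sets the frequency scale for microwave spectroscopy and magnetometry with alkali atoms. For most natural isotopes it has long been known to a hertz or better [1,2]. The rare fermion $^{40}$K remained at the kilohertz level until Yang *et al.* [3] measured the transitions $\alpha$ ($|9/2,-1/2\rangle\Leftrightarrow|7/2,1/2\rangle$) and $\beta$ ($|9/2,1/2\rangle\Leftrightarrow|7/2,-1/2\rangle$) in an optical dipole trap (ODT). Using the difference of the two frequencies as a magnetometer, they obtained $A$ with a quoted uncertainty of 2 Hz.

However, that difference is a nuclear Zeeman splitting of only 494 Hz/G. Errors in the line frequencies therefore enter $A/h$ multiplied by about 3 or more, and the result depends on $g_I$. The light shift must also be extrapolated to zero intensity.

Static remedies for the light shift require a tuned wavelength, polarization or field [4–7]. The doubly magic points of Ref. [5], which suppress field noise as well, need multiphoton transitions and were found to be absent in $^{7}$Li, $^{23}$Na and $^{39}$K. Power modulation [8] relies on the dependence of the shift on intensity. A conventional echo [9] removes the signal together with the shift.

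In this Letter, we remove the light shift by a symmetry of the interrogation sequence, with no optical parameter to tune. At a field-insensitive point this suppresses all three nonzero entries in the uncertainty budget of Ref. [3]. We also extract a more precise $A$ from the tables of that work. No new measurement is reported.

We use the same four states as Ref. [3], but drive the transitions $|9/2,\pm1/2\rangle\Leftrightarrow|7/2,\pm1/2\rangle$, with frequencies $\nu_\pm$. Let $a=A/h$ and $b=(g_J-g_I)\mu_BB/h$. The Breit–Rabi formula [10] gives

$$\nu_\pm^2=\tfrac{81}{4}a^2\mp|a|b+b^2. \tag{1}$$

Eliminating $b$ removes the field and both $g$ factors. For $B<458$ G,

$$A=-\frac h9\left(\sqrt{5\nu_+^2-4\nu_-^2}+\sqrt{5\nu_-^2-4\nu_+^2}\right) \tag{2}$$

(see Sec. I A of the Supplemental Material).

The frequency $\nu_+$ has its minimum at $B_*=50.98$ G, a point identified by Shan *et al.* [11]. Working at such turning points is established practice [12]. Here the point is located without calibration by the condition $\nu_-/\nu_+=\sqrt{21/20}$, and Eq. (2) becomes $A=-h\nu_+/\sqrt{20}$.

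The light shift remains. The electronic vector shift acts like a magnetic field, so at $B_*$ it has no first-order effect and cannot balance the scalar shift. We therefore apply the ODT as $2n$ flashes with period $T_c$, short compared with the trap period, between two Ramsey $\pi/2$ pulses. Two sequences are used:

- In sequence O, a $\pi$ pulse precedes each odd-numbered flash and the inverse pulse follows it.
- In sequence E, the even-numbered flashes are enclosed instead.

All microwave pulses are applied in the dark. Every flash then acts with opposite signs in O and E, whereas the free precession is the same. The averaged Ramsey signal is

$$\mathcal S=\mathrm{Re}\,C\,\sin\!\left[2\pi(\nu_+-f)\,nT\right]. \tag{3}$$

Here $f$ is the microwave frequency, $T=2(T_c-w-t_\pi)$, $t_\pi$ is the pulse duration and $w$ is the gap between paired pulses. The light enters only through the real amplitude $\mathrm{Re}\,C$. The zero at $f=\nu_+$ is exact to all orders in the light shift, even for unequal flashes, finite pulse durations and an interacting $s$-wave Fermi gas (Sec. II).

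The alternation also protects the contrast. For identical flashes and noninteracting atoms, the two spin components have the same quasienergy spectrum in any trap. In a harmonic trap the loss of contrast is bounded independently of the interrogation time, at about $10^{-5}$ per axis for typical parameters (Sec. III).

A real microwave source adds a small phase $\chi$ for each pulse pair. If $\chi$ does not depend on $T_c$, the zero crossings $f_1$ and $f_2$ at two periods eliminate it:

$$A=-\frac{h}{\sqrt{20}}\,\frac{T_1f_1-T_2f_2}{T_1-T_2}. \tag{4}$$

The residual errors are evaluated in Sec. V.

The method draws on several earlier ideas. Trap chopping has been used to image atoms without light shifts [13]. Pulses synchronized with a modulation underlie the quantum lock-in amplifier [14], and pulses inside a Ramsey sequence can average away tensor shifts [15]. Paired sequences cancel shifts caused by the probe field [16], and the use of two dark times follows Ref. [17]. To our knowledge, the pairing of O and E and the resulting exact cancellation of the *trap* shift are new.

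Finally, we return to the data of Ref. [3], where $\alpha$ and $\beta$ were extrapolated with independent slopes. Their frequency difference is a difference of two traces, which the trap light leaves unchanged (Sec. I B). The two slopes must therefore be equal. We impose this at the two fields for which the intensity scans are tabulated, and take $g_I$ from nuclear magnetic resonance (NMR) data [18]. The six fields then give

$$A=-h\times285.730\,536\,4(12)\ \text{MHz}, \tag{5}$$

with $\chi^2=5.9$ for five degrees of freedom (Sec. IV). The uncertainty is 1.23 Hz. That of Ref. [3] is 1.49 Hz before rounding to 2 Hz.

In conclusion, $A$ can be measured on trapped atoms without knowledge of the field, the $g$ factors, the polarizabilities or the intensity. The light-shift cancellation uses no property of $^{40}$K, so it also applies to the $\alpha$ and $\beta$ lines and to other hyperfine transitions.

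The gain realized in Eq. (5) is small, and the scatter of the existing data does not support a much larger one. The figure of 2.5 mHz is a calculated budget that assumes the tolerances of Table III are met. It excludes statistical noise, the frequency reference and $p$-wave collisions, which an experiment must evaluate.

---

# Supplemental Material

## I. Theoretical model

### A. Elimination of the field and the $g$ factors

The ground-state Hamiltonian is

$$H/h=a\,\mathbf I\cdot\mathbf J+bJ_z+g_I\mu_BBF_z/h ,$$

with $I=4$, $J=1/2$ and $a<0$. The two levels with the same $m_F$ are split by $(81a^2/4+2m_Fab+b^2)^{1/2}$, which gives Eq. (1). It follows that

$$5\nu_\pm^2-4\nu_\mp^2=\left(\tfrac92|a|\mp b\right)^2. \tag{S1}$$

For $b<9|a|/2$ the two square roots add to $9|a|$, proving Eq. (2).

Equation (1) can also be written

$$\nu_+^2=20a^2+\left(b-|a|/2\right)^2. \tag{S2}$$

At $b=|a|/2$ we have $\nu_+=\sqrt{20}\,|a|\approx1277.8258$ MHz and $\nu_-=\sqrt{21}\,|a|$. Conversely, $20\nu_-^2=21\nu_+^2$ has only the roots $b=|a|/2$ and $b=81|a|/2$, so the ratio identifies $B_*$ uniquely in this range.

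### B. Sum rule for the $\alpha$ and $\beta$ transitions

The difference $d=\nu_\alpha-\nu_\beta$ satisfies

$$hd=\left(E_{7/2,1/2}+E_{9/2,1/2}\right)-\left(E_{7/2,-1/2}+E_{9/2,-1/2}\right).$$

At any field, the first-order effect of a light-shift operator $V$ is therefore

$$h\,\Delta d=\mathrm{Tr}_{m_F=1/2}V-\mathrm{Tr}_{m_F=-1/2}V. \tag{S3}$$

Related sum rules for the Zeeman effect are given in Ref. [19].

Time reversal exchanges the two blocks, so a time-even $V$ has equal traces in them. This covers the scalar and tensor shifts, which make up the whole shift for the linearly polarized beams of Ref. [3]. Residual ellipticity adds a vector shift. Its electronic part is linear in $\mathbf J$ and is traceless in each block. Only the small hyperfine-mediated vector shift survives. It requires a circular component along $\mathbf B$, and we neglect it because the beams are transverse to $\mathbf B$. Hence $\Delta d=0$.

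## II. Pulse sequence and cancellation of the light shift

At $B_*$ the neighboring transitions are about 16 MHz away. We take the pulses and the flash edges to be slow on this scale, so each of the $N$ atoms is a pseudospin $\mathbf s_i$. Let $\mathbf S=\sum_i\mathbf s_i$. In the rotating frame, with $\hbar=1$,

$$H(t)=H_0(t)+\delta S_z+L(t)+\Omega(t)S_x,\qquad L(t)=\sum_i\lambda(\mathbf r_i,t)\,s_{i,z}, \tag{S4}$$

where $\delta=2\pi(\nu_+-f)$.

The term $H_0$ contains the kinetic energy, gravity, the spin-averaged optical potential and the $s$-wave interaction. For fermions this interaction acts only on pseudospin singlets [20], so $H_0$ commutes with $\mathbf S$.

The differential shift $\lambda(\mathbf r,t)$ is arbitrary and may be nonlinear in intensity. We make four assumptions:

1. The shift $\lambda$ vanishes outside the flashes, and $\Omega$ vanishes during them.
2. The pulses have areas $\pm\pi$.
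3. The light waveform and the initial state are the same in O and E. If they fluctuate, equal statistics suffice.
4. The first $\pi/2$ pulse leaves all pseudospins along $x$, with an arbitrary motional state.

The final pulse reads out $S_y$, and we define $\mathcal S=(\langle S_y\rangle_{\rm O}+\langle S_y\rangle_{\rm E})/N$.

Transform with $e^{i\theta(t)S_x}$, where $\theta(t)=\int_0^t\Omega\,dt'$. This frame coincides with the original one at both ends of the sequence. The Hamiltonian becomes

$$\tilde H=H_0+\delta\left(S_z\cos\theta+S_y\sin\theta\right)+L\cos\theta. \tag{S5}$$

During every flash, $\cos\theta_{\rm E}=-\cos\theta_{\rm O}=\pm1$.

The rotation $X=e^{-i\pi S_x}$ leaves $H_0$ and the initial state $\rho$ invariant, and it reverses $L$ and $S_y$. At $\delta=0$ we thus have $\tilde H_{\rm E}=X\tilde H_{\rm O}X^\dagger$ at all times. The propagators obey $U_{\rm E}=XU_{\rm O}X^\dagger$, and

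$$\langle S_y\rangle_{\rm E}=\mathrm{Tr}\left[X^\dagger S_yX\,U_{\rm O}\rho U_{\rm O}^\dagger\right]=-\langle S_y\rangle_{\rm O}. \tag{S6}$$

Hence $\mathcal S=0$ exactly at $f=\nu_+$. No expansion in $\lambda$, $T_c$ or $t_\pi$ has been made.

To obtain the fringe shape, take the pulses short and drop the term $\delta S_y\sin\theta$, which acts only during them. The term $\delta S_z\cos\theta$ commutes with the rest of $\tilde H$. It produces a rotation by $\delta\int\cos\theta\,dt=n\delta T$ in both sequences.

Define $C=2\langle S_x+iS_y\rangle_{\rm O}/N$ at $\delta=0$. The symmetry $X$ gives $C^*$ for sequence E. Therefore

$$\mathcal S=\tfrac12\,\mathrm{Im}\left[e^{in\delta T}(C+C^*)\right],$$

which is Eq. (3).

## III. Ramsey contrast

Consider noninteracting atoms and identical flashes. Let $W_\pm$ be the motional propagators over one period, from the middle of one dark interval to the next, with the added potential $\pm\lambda/2$. Over two periods the two spin components evolve with

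$$\mathcal F=W_-W_+,\qquad \mathcal F'=W_+W_-=W_+\mathcal FW_+^\dagger. \tag{S7}$$

These operators are unitarily equivalent, so their quasienergy spectra coincide in any trap. The fringe amplitude is $\mathrm{Re}\,C=\mathrm{Re}\langle\mathcal F'^{-n}\mathcal F^n\rangle$.

Now take one harmonic axis and short flashes, in units where the mass and $T_c$ equal one. A flash gives the kick $p\to p-\kappa_\pm x$, with $\kappa_\pm=(1\pm\eta/2)(\omega T_c)^2$. Here $\omega$ is the frequency of the time-averaged trap and $\eta$ is the fractional differential polarizability. The uniform part of $\lambda$ cancels between successive flashes.

Assume $0<\kappa_\pm<2$, and set $u=1-\kappa_+/2$ and $v=1-\kappa_-/2$. Starting from the center of a $+$ kick, the two-period map of $(x,p)$ is

$$\begin{pmatrix}v&1\\uv-1&u\end{pmatrix}\begin{pmatrix}u&1\\uv-1&v\end{pmatrix}=\begin{pmatrix}2uv-1&2v\\2u(uv-1)&2uv-1\end{pmatrix}. \tag{S8}$$

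This is a stable rotation by $2\mu$, with $\cos^2\mu=uv$. Its invariant has the form [21]

$$(1+\alpha_c^2)\,x^2/\beta_c+2\alpha_cxp+\beta_cp^2 .$$

From Eq. (S8), $\beta_c=2v/\sin2\mu$ at a $+$ kick. Likewise $\beta_c=2u/\sin2\mu$ at a $-$ kick. In free flight, $\beta_c$ is quadratic in time and $\alpha_c=-\dot\beta_c/2$. Midway between kicks, the two spin components therefore have equal $\beta_c$ and opposite values $\alpha_c=\pm(v-u)/\sin2\mu$.

Their invariants are related by a squeeze operator $G$ whose parameter obeys $\cosh2\xi=1+2\alpha_c^2$. Thus

$$\sinh\xi=\frac{|\eta|\,(\omega T_c)^2}{2\sin2\mu}. \tag{S9}$$

Let $\hat k=\hat c^\dagger\hat c$ be the number operator of the first invariant. Then $\mathcal F=e^{i\vartheta-2i\mu\hat k}$. Equation (S7) forces $\mathcal F'$ to have the same $\vartheta$, so $\mathcal F'=G\mathcal FG^\dagger$. Consequently

$$\mathcal F'^{-n}\mathcal F^n=G\,G_n^\dagger ,$$

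where $G_n=\mathcal F^{-n}G\mathcal F^n$ is the same squeeze with a rotated axis.

For any state $\psi$, either squeeze satisfies

$$\|(G-1)\psi\|\le\tfrac{\xi}{2}\left(\|\hat c^2\psi\|+\|\hat c^{\dagger2}\psi\|\right)\le\xi\,\langle\hat k^2+\hat k+1\rangle^{1/2}.$$

Since $1-\mathrm{Re}\,C=\tfrac12\|(GG_n^\dagger-1)\psi\|^2$, the triangle inequality gives

$$1-\mathrm{Re}\,C\le2\xi^2\langle\hat k^2+\hat k+1\rangle\qquad\text{for all }n. \tag{S10}$$

The bound extends to mixed states by linearity.

At 1064 nm, $\eta$ is roughly the hyperfine splitting divided by the optical detuning, $1.2\times10^{-5}$. For $\omega/2\pi=100$ Hz and $T_c=1$ ms, Eq. (S9) gives $\xi=2.5\times10^{-6}$. The bound is then about $10^{-5}$ for an rms vibrational number of $10^3$.

This bound omits gravity, anharmonicity and the associated heating. These can lower the contrast, but by Eq. (S6) they cannot move the zero crossing.

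## IV. Revised determination of $A$

### A. Extrapolation with a common slope

Let $\bar\nu=(\nu_\alpha+\nu_\beta)/2$. Expanding Eq. (3) of Ref. [3] at low field gives

$$\tfrac92|a|=\bar\nu-q+0.475\,q^2/\bar\nu,\qquad q=\zeta d^2, \tag{S11}$$

where $\zeta=20(g_J/g_I-1)^2/(729|a|)$. With the $g$ factors of Ref. [3], $\zeta=0.01235620\ \text{Hz}^{-1}$. The sensitivities are

$$c_{\alpha,\beta}=\frac{\partial|a|}{\partial\nu_{\alpha,\beta}}=\tfrac19\mp\tfrac49\zeta d .$$

Table I of Ref. [3] lists frequencies $y$, relative to the published intercepts, at relative intensities $P=0.1$, $0.3$ and $0.5$. The two scans are labeled 0.9 G and 2.3 G. Separate linear fits, with covariances scaled by their $\chi^2$, give uncertainties in $|a|$ of 1.11 Hz and 26.7 Hz. These reproduce the ac Stark entries of Ref. [3] at 0.96 G and 2.35 G, which identifies the scans.

We use the listed uncertainties $\sigma$ without rescaling, and treat them as total and independent. Each exceeds the field-noise width $1/(2\pi T_\phi)$ assigned in Ref. [3], which is 0.53 Hz and 1.47 Hz at the two fields. The separate slopes differ by $-0.2(3.9)$ Hz and $8.6(10.2)$ Hz per unit $P$, consistent with Sec. I B.

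We now fit $y_\ell=z_\ell+k_0P$ for $\ell=\alpha,\beta$. With weights $\sigma^{-2}$, let $\bar P_\ell$ and $\bar y_\ell$ be the weighted means, and define

$$\mathcal W_\ell=\sum\sigma^{-2},\qquad \mathcal U_\ell=\sum\sigma^{-2}(P-\bar P_\ell)^2,\qquad \mathcal V_\ell=\sum\sigma^{-2}(P-\bar P_\ell)\,y .$$

Least squares gives

$$k_0=\frac{\mathcal V_\alpha+\mathcal V_\beta}{\mathcal U_\alpha+\mathcal U_\beta},\qquad z_\ell=\bar y_\ell-k_0\bar P_\ell .$$

The estimates $\bar y_\alpha$, $\bar y_\beta$ and $k_0$ are uncorrelated. The correction to $|a|$ is $c_\alpha z_\alpha+c_\beta z_\beta$, and the variance of the corrected value is

$$\sigma_a^2=\frac{c_\alpha^2}{\mathcal W_\alpha}+\frac{c_\beta^2}{\mathcal W_\beta}+\frac{(c_\alpha\bar P_\alpha+c_\beta\bar P_\beta)^2}{\mathcal U_\alpha+\mathcal U_\beta}. \tag{S12}$$

The extrapolation term nearly vanishes because $c_\alpha\approx-c_\beta$.

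**Table I.** Fit sums from the data of Ref. [3], with frequencies in Hz.

| $B$ (G) | Line | $\mathcal W$ | $\bar P$ | $\bar y$ | $\mathcal U$ | $\mathcal V$ | $c$ | $z$ |
|---|---|---|---|---|---|---|---|---|
| 0.96 | $\alpha$ | 4.806 | 0.25334 | −12.535 | 0.11769 | −5.8256 | −2.512 | −0.021 |
| 0.96 | $\beta$ | 5.863 | 0.26179 | −12.906 | 0.14194 | −6.9991 | 2.734 | 0.025 |
| 2.35 | $\alpha$ | 0.7405 | 0.27259 | −16.603 | 0.018759 | −1.1423 | −6.273 | 1.207 |
| 2.35 | $\beta$ | 0.7850 | 0.27535 | −19.134 | 0.020073 | −1.3947 | 6.495 | −1.143 |

Equation (S12) gives 1.62 Hz and 10.35 Hz. With the same error bars and separate slopes, the values would be 3.1 Hz and 20.5 Hz.

### B. Nuclear $g$ factor

The NMR moments of Ref. [18] share a common reference. In nuclear magnetons they are $-1.298100(3)$ for $^{40}$K and $0.39150731(12)$ for $^{39}$K. The ratio of the $g$ factors is thus $-1.243368(3)$, since shielding is the same for the two isotopes at this accuracy.

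The atomic value $g_I(^{39}\text{K})=-1.4193489(12)\times10^{-4}$ [1,12] then gives

$$g_I(^{40}\text{K})=1.764772(4)\times10^{-4}.$$

This is lower than the value used in Ref. [3] by a fraction $7.23\times10^{-5}$. It changes $|a|$ by $-\tfrac29q\times1.446\times10^{-4}$ and leaves a $g$-factor uncertainty below 0.01 Hz in the final average.

### C. Weighted average

For the other four fields we keep the field-noise and ac Stark uncertainties of Ref. [3].

**Table II.** Values of $|a|-285\,730\,536$ Hz, in Hz. The second column applies Eq. (S11) to the published intercepts.

| $B$ (G) | Published intercepts | Common slope | New $g_I$ | Result | $\sigma_a$ |
|---|---|---|---|---|---|
| 0.76 | −1.16 | – | −0.06 | −1.22 | 2.07 |
| 0.96 | 2.34 | +0.12 | −0.09 | 2.37 | 1.62 |
| 1.18 | −5.72 | – | −0.14 | −5.86 | 7.64 |
| 1.45 | 0.08 | – | −0.20 | −0.12 | 10.57 |
| 1.84 | −9.93 | – | −0.33 | −10.26 | 10.90 |
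| 2.35 | 0.74 | −15.02 | −0.54 | −14.82 | 10.35 |

The inverse-variance mean is 0.4 Hz with a standard uncertainty of 1.23 Hz, which is Eq. (5). Restoring the original entry at 2.35 G moves the mean by 0.2 Hz.

This value shares its data with Ref. [3] and is not an independent measurement. It inherits that work's frequency reference and its assumptions of a linear light shift and negligible collisional shifts.

## V. Uncertainty budget of the pulsed method

As an example we take $T_c=1$ ms and $0.5$ ms, $w=100\ \mu$s and $t_\pi=50\ \mu$s, so that $T_1=1.7$ ms and $T_2=0.7$ ms. This timing suits trap frequencies up to about 100 Hz; Ref. [11] reports a geometric mean of 80 Hz. A stiffer trap needs proportionally faster timing. The pulses are six times faster than those of Ref. [3].

We take the time-averaged light shift to be $\nu_{\rm LS}=8$ Hz in magnitude at both periods. This covers the shifts tabulated in Ref. [3] at its lowest intensity.

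### A. Magnetic-field fluctuations

Equation (S2) implies, for all $B$,

$$0\le\nu_+-\sqrt{20}\,|a|\le K(B-B_*)^2,\qquad K=3.073\ \text{kHz/G}^2. \tag{S13}$$

Suppose the rms departure from $B_*$ is 1 mG at both periods, including the setting error and noise that is not synchronous with the sequence. The bias in $|a|$ is then at most 0.69 mHz. The auxiliary line $\nu_-$ has a slope of 611 kHz/G, so it need only be measured to a few hundred hertz.

### B. AC Stark shift

The shift vanishes under the assumptions of Sec. II. Two imperfections restore a small part of it.

First, let the pulse areas be $\pm\pi(1+\epsilon)$, and let $\phi=2\pi\nu_{\rm LS}T_c\ll1$ be the phase from one flash. In the frame of Eq. (S5), an enclosed flash contributes $\phi(S_z\cos\theta+S_y\sin\theta)$.

Reversing the order of the two pulses in successive pairs cancels the $S_y$ term to leading order in $\phi$. The phase left by two flashes is

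$$\phi(1+\cos\theta)=2\phi\sin^2(\pi\epsilon/2).$$

Since $T_1-T_2=2(T_{c,1}-T_{c,2})$, Eq. (4) gives the leading-order bias

$$|\Delta a|=\frac{\nu_{\rm LS}}{\sqrt{20}}\,\sin^2\frac{\pi\epsilon}{2}. \tag{S14}$$

This is 0.44 mHz for $\epsilon=1\%$.

Second, light that leaks between flashes is not canceled. Leakage below $10^{-4}$ of the mean intensity shifts each $f_j$ by at most 0.8 mHz, with the same sign. It therefore shifts $|a|$ by at most $1.7\times0.8/\sqrt{20}\approx0.30$ mHz.

### C. Microwave phase

A short $\pi$ pulse with a phase error equals an ideal pulse combined with a rotation about $z$. Such rotations commute with $H_0$ and $L$. They replace the argument of Eq. (3) by $n(\delta T+\chi)$. To first order, level shifts induced by the microwave field during the pulses also enter through $\chi$.

The zero crossings satisfy $2\pi(\nu_+-f_j)T_j=-\chi_j$. For $\chi_1=\chi_2$ this yields Eq. (4). Otherwise

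$$|\Delta a|=\frac{|\chi_1-\chi_2|}{2\pi\sqrt{20}\,(T_1-T_2)}, \tag{S15}$$

which is 1.07 mHz for a mean difference of 30 µrad. This is likely the hardest requirement, because a change of duty cycle can alter amplifier transients.

### D. Density-dependent shift and Landé factors

The $s$-wave interaction is included in Eq. (S6) and causes no shift. A difference between the $p$-wave interactions of the two states breaks the symmetry $X$ and is not canceled. It must be measured by varying the atom number. The $g$ factors do not appear in Eqs. (2) and (4).

### E. Total

**Table III.** Contributions to the error in $A/h$. The second column gives the uncertainties of Ref. [3] at its best field, 0.76 G. The third gives calculated biases.

| Source | Ref. [3] | Pulsed method | Requirement |
|---|---|---|---|
| Magnetic field | 1.29 Hz | 0.69 mHz | 1 mG rms about $B_*$ |
| Light shift | 1.62 Hz | 0.74 mHz | 1% pulse area, $10^{-4}$ leakage |
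| $g$ factors | 0.15 Hz | 0 | none |
| Pulse-pair phase | – | 1.07 mHz | 30 µrad between periods |
| Total | 2.08 Hz (quadrature) | 2.5 mHz (linear sum) | |

Statistical errors are also amplified less. Equal, independent errors in $f_1$ and $f_2$ enter $|a|$ with the factor $\sqrt{(1.7^2+0.7^2)/20}=0.41$. The corresponding factor for $\nu_\alpha$ and $\nu_\beta$ at 0.76 G is 2.9.
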